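# Analytic proof of the existence of the Lorenz attractor in the Shimizu–Morioka system and its cubic extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, without computer assistance, that the Shimizu–Morioka system has a Lorenz attractor for an open set of parameters. More generally, the extended system with cubic coefficient $B$ has a Lorenz attractor for some parameter values if and only if $B>-1/3$. For $B\ge0$ we verify the Shilnikov criterion by differential inequalities. For $-1/3<B<0$ we find the attractor in the limit of large damping.

## 1. Introduction and main results

This paper determines for which $B$ the system
$$\dot X=Y,\qquad \dot Y=X-\lambda Y-XZ-BX^3,\qquad \dot Z=-\alpha(Z-X^2),\qquad \alpha,\lambda>0,\tag{1}$$
has a Lorenz attractor. The system is a normal form for several codimension-3 bifurcations [11]. For $B=0$, scaling $X$ and $Y$ turns it into the Shimizu–Morioka system.

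Shilnikov, Shilnikov and Turaev [11] observed Lorenz attractors numerically for $B>-1/3$. Two cases have been proved.

- Ovsyannikov and Turaev [7] treated sufficiently large $B$ by perturbing an integrable system. They noted that $B=-1/3$ is another integrable limit, described general $B>-1/3$ as out of reach, and posed the problem of an analytic proof for $B=0$.
- Capiński, Turaev and Zgliczyński [2] settled $B=0$ with interval arithmetic.

For $B=0$, Tigan and Turaev [12] had obtained the relevant homoclinic loop analytically, but not the required bound on its separatrix value. See [5] for recent numerical work.

**Theorem 1.** *If $B>-1/3$, then (1) has a Lorenz attractor for a nonempty open set of $(\alpha,\lambda)$. If $B\le-1/3$, it has no Lorenz attractor for any $\alpha,\lambda>0$.*

The proof uses no computer. It does not give numerical values of $(\alpha,\lambda)$, and it does not cover the classical Lorenz parameters treated by Tucker [13].

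### 1.1. Lorenz attractor

As in [2, 7], we use the Afraimovich–Bykov–Shilnikov model [1]. It requires a saddle $O$ with eigenvalues $\lambda_1>0>\lambda_2>\lambda_3$, $\lambda_1+\lambda_2>0$, whose unstable separatrices $\Gamma_\pm$ belong to the attractor.

The following condition is sufficient [1; 7, Section 2]. A rectangle with coordinates $(u,y)$, transverse to the flow, meets the local stable manifold of $O$ along $u=0$. The return map $(u,y)\mapsto(\bar u,\bar y)$ sends its two halves strictly inside the rectangle and, in the supremum norm,
$$\|\bar u_u^{-1}\|<1,\qquad \|\bar y_y\|<1,\qquad \|\bar y_u\bar u_u^{-1}\|\,\|\bar u_y\|<(1-\|\bar u_u^{-1}\|)(1-\|\bar y_y\|).\tag{2}$$
The attractor so obtained persists under small perturbations.

### 1.2. Shilnikov criterion

Put $\nu=|\lambda_2|/\lambda_1$. Consider a smooth family of symmetric systems. Suppose that at some parameter value $\nu=1$ and both separatrices return to $O$ along the leading stable direction, which is fixed by the symmetry.

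Infinitesimal areas along such a loop obey a linear equation. One solution tends to $e_1\wedge e_2$ as $t\to-\infty$, where $e_i$ are the eigenvectors at $O$. It tends to $A\,e_1\wedge e_2$ as $t\to+\infty$, and $A$ is the *separatrix value* [2, 12].

For nearby parameters, let $\mu$ be the signed distance from the returning $\Gamma_+$ to $W^s_{\rm loc}(O)$, positive on the side where $\Gamma_+$ leaves $O$.

**Theorem 2** (Shilnikov [10]; see also [8]). *Let $0<A<2$ and $\max(1,A)<A'<2$. Every sufficiently close system of the family with $\nu<1$ and $\mu=-(A/A')^{1/(1-\nu)}$ has a Lorenz attractor.*

This form is contained in the proof of [7, Theorem 2], which verifies (2) for $-\mu$ between $((1+o(1))A/2)^{1/(1-\nu)}$ and $((1+o(1))A)^{1/(1-\nu)}$.

### 1.3. Discrete Lorenz attractors

In [2], discrete Lorenz attractors of the three-dimensional Hénon map, and their birth at homoclinic and heteroclinic tangencies, are deduced from the case $B=0$ without further computation. Theorem 1 removes the computer from those deductions. The same applies to the use of this case in [4].

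### 1.4. Main estimates

The existence part of Theorem 1 follows from two results.

**Theorem 3.** *For every $B\ge0$, system (1) has a homoclinic butterfly with $\nu=1$ and $0<A<2$. Parameters with a Lorenz attractor accumulate at it.*

**Theorem 4.** *Let $-1/3<B<0$. There are parameters with a Lorenz attractor for which $\lambda\to\infty$ and $\nu\to\nu_0:=-2B/(1+B)$.*

Theorem 3 is proved in Sections 3 and 4, and Theorem 4 in Section 5. The mechanism of Theorem 4 resembles the birth of Lorenz attractors at a vanishing separatrix value [9, 10]. Here that value is exponentially small because the damping is large, and every $\nu_0\in(0,1)$ is allowed.

## 2. Some notations

Let $\gamma>0$ solve $\gamma^2+\lambda\gamma=1$. Use the time $\gamma t$ and put $x=X/\gamma$, $z=Z/\gamma^2$, $N=1+\gamma^{-2}$, $a=N-2$, $\nu=\alpha/\gamma$. Then (1) becomes
$$\ddot x+a\dot x=(N-1-q)x,\qquad \dot z=\nu(x^2-z),\qquad q=z+Bx^2.$$
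The parameters are now $N>2$ and $\nu>0$. The eigenvalues at the origin $O$ are $1,-\nu,1-N$.

For $x\ne0$ put $r=1-\dot x/x$ and $h(r)=\nu(1+B)+2B(1-r)$. Then
$$\dot r=F:=q-r(N-r),\qquad \dot q=hx^2-\nu q,\qquad \dot F=\dot q-(N-2r)F.\tag{3}$$
Let $\Gamma_+$ be the separatrix that starts into $x>0$. On it, near $t=-\infty$, the quantities $x^2,z,r$ are analytic in $e^{2t}$, with $q\sim h(0)x^2/(2+\nu)$ and $r\sim q/(N+2)$.

*Proof of Theorem 1 for $B\le-1/3$.* At the nonzero equilibria the Jacobian determinant is $-2\nu(N-1)<0$, so only $O$ can be the saddle of a Lorenz attractor. This requires $\nu<1$, and then $h(0)<0$. Thus $\Gamma_+$ enters the forward invariant region $\{q<0,\ r<0\}$, where $\dot x>x$. It is therefore unbounded. ∎

We use the Müller–Kamke comparison principle in the following form.

**(CP)** *Suppose $d(t)=O(e^{2t})$ as $t\to-\infty$ and $\dot d\ge C(t)d$. If $C(t)$ has nonnegative off-diagonal entries and its limit at $-\infty$ has no eigenvalue with positive real part, then $d\ge0$.*

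Indeed, the propagator from time $s$ is nonnegative and is $O(e^{|s|})$ as $s\to-\infty$.

## 3. Establishing homoclinics

### 3.1. Shooting

Shooting for such loops goes back to [3]; see also [6, 12]. Assume $B>-1/3$ and $h(0)>0$, so that initially $r,F>0$. Call $\Gamma_+$

- *crossing* if $r$ reaches $N$ in finite time, with $F>0$ until then;
- a *loop* if $F>0$ for all $t$ and $r\to N$;
- *trapped* otherwise.

On a crossing separatrix $r$ subsequently blows up, and $x$ changes sign. A loop is homoclinic to $O$.

**Lemma 5.** *The crossing and the trapped parameters form open sets. Hence the first non-crossing point of a path starting at a crossing parameter is a loop.*

*Proof.* The first set is clearly open.

While $r\le1$ and $F>0$, we have $\dot z>0$ and $\dot q>0$. For $B<0$ the latter holds because $hx^2$ increases. So a first zero of $F$ has $r>1$. At this zero $\dot F=\dot q<0$, since $\dot q=0$ would give $\ddot F=2(1-r)hx^2<0$. The zero therefore persists under perturbation.

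Suppose $F>0$ and $r<N$ for all $t$. If $\lim r>1$, then $x,q\to0$ and we have a loop. Otherwise $x,z,q$ increase to a nonzero equilibrium, and $\dot z\ge ce^{-\nu t}$ for large $t$.

There the trace is $-a-\nu$ and the determinant is negative. If the equilibrium were not linearly stable, two eigenvalues would have nonnegative real part and the third would be less than $-\nu$. An orbit converging without rotation would lie on the corresponding strong stable manifold, contradicting the bound on $\dot z$. So the equilibrium is linearly stable, and nearby separatrices are trapped. ∎

### 3.2. Bounds on the loop

For the rest of this section $\nu=1$ and $B\ge0$, and we follow $\Gamma_+$ while $F>0$ and $r<N$. Put
$$\xi=\frac rN,\quad k=\frac{x^2}z,\quad b=\frac{Bk}{1+Bk},\quad K=\frac{hx^2}q,\quad \varphi=\frac Fq,\quad g=\frac F{r(1-\xi)}.$$
Then
$$\dot k=k(3-2r-k),\qquad K=(1-b)k+b(3-2r),\qquad \dot\varphi=(1-\varphi)(K-1)-(N-2r)\varphi.\tag{4}$$
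As $t\to-\infty$, we have $k\to3$ and $\varphi\to2/(N+2)$. Since $r$ increases, $k$ decreases and $3-2r<K\le k<3$.

On a loop, as $t\to+\infty$, the functions $z$ and $N-r$ decay like $e^{-t}$, $x$ decays like $e^{(1-N)t}$, and $\varphi\to1/(N+1)$. In particular the loop enters $O$ along the $z$-axis.

Define
$$B_0=\frac{2(2-a)}{9a}\quad(2<N\le3),\qquad B_0=\frac{2(4-3a)}{3a(4-a)}\quad(3\le N\le\tfrac{10}3).$$

**Lemma 6.** *If $N\le10/3$ and $B\le B_0$, then $\Gamma_+$ is crossing.*

*Proof.* In the two ranges take $(p,\ell)=(\frac23,\frac6{N+2})$ and $(\frac2{4-a},\frac65)$ respectively. Put
$$d_1=2\varphi(1+B_0k)-B_0k-p,\qquad d_2=k-3+\ell r.$$
Both vanish at $-\infty$. Since $K$ decreases with $B$, (4) gives
$$\dot d_1\ge\frac{2p}\ell d_2-(N-1-2r+k)d_1,\qquad \dot d_2=\ell\,\frac{p+d_1+B_0k}{2-p-d_1+B_0k}\,r(N-r)-k(k-3+2r).$$
The last expression increases with $d_1$. At $d=0$ it has the sign of
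$$\Psi=(p+B_0k)(\ell N-3+k)-(2-\ell)k(2-p+B_0k).$$
In the two ranges,
$$\Psi=\frac{2\left[(3a-(2-a)k)^2+18a(1-a)k\right]}{9a(a+4)},\qquad \Psi=(3-k)\left(\frac{p(\ell N-3)}3-\frac{B_0k}5\right).$$
Both are nonnegative for $0\le k\le3$. In the second case use $p\ge\frac23$ and $B_0\le\frac29$.

By (CP), $d\ge0$ while $r\le3/\ell$. Afterwards $d_2>0$ trivially, so $d_1\ge0$ persists. Hence $\varphi\ge1/3$. This excludes a zero of $F$ and convergence to a nonzero equilibrium. It also excludes a loop, since $1/(N+1)<1/3$. ∎

The next bounds come from comparison with an explicit function $g_*(\xi)$ satisfying $g_*(0)=2$. Define the functions of $r$
$$F_*=g_*r(1-\xi),\quad q_*=F_*+r(N-r),\quad \varphi_*=F_*/q_*,\quad K_*=1+F_*q_*'/q_*.$$
Define $h_*$, up to a positive factor, by
$$(\ln h_*)'=(\ln K_*q_*)'-2(1-r)/F_*.$$
Put $\Phi=(\ln(h/h_*))'$, $d_1=\varphi-\varphi_*$ and $d_2=K-K_*$. Using $\dot K=K(3-2r-K+Fh'/h)$, we obtain, where $h,h_*>0$,
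$$\begin{aligned}\dot d_1&=(1-\varphi)d_2-\Big(K_*-1+N-2r+\frac{q\varphi_*'}{1-\varphi_*}\Big)d_1,\\ \dot d_2&=\frac{qK(K-3+2r)}{(1-\varphi_*)F_*}\,d_1+c(t)d_2+K_*F\Phi,\end{aligned}\tag{5}$$
with $c(-\infty)=-3$. The first equation also holds where $h\le0$.

The off-diagonal coefficients are positive. By (CP), $d\ge0$ on an initial interval where $\Phi\ge0$, and $d\le0$ on one where $\Phi\le0$. Also, $d_1$ can become negative only at a time when $d_2<0$, and likewise with the signs reversed.

**Lemma 7.** *If $N\ge9/2$, then $\Gamma_+$ is trapped. On a loop, $g\ge2-\xi$.*

*Proof.* For $g_*=2-\xi$ one finds
$$K_*=\frac{(1-\xi)\pi(\xi)}{N+2-\xi},\qquad h_*=\pi(\xi)(1-\xi)^{-2a}(2-\xi)^{2a+3},$$
where $\pi=3\xi^2-(2N+9)\xi+3(N+2)$. The roots of $\pi$ satisfy $4/3<\xi_1<3<\xi_2$.

With $m=2BN/(1+3B)$, on the interval where $h>0$,
$$N^2\Phi'=\frac{2a+3}{(2-\xi)^2}+\sum_i\frac1{(\xi_i-\xi)^2}-\frac{2a}{(1-\xi)^2}-\frac{m^2}{(1-m\xi)^2}.$$
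The positive terms sum to less than $\frac12(a+3)(1-\frac34\xi)^{-2}$. Hence $\Phi'<0$ for $a\ge1$.

On a loop with $a<1$, Lemma 6 gives
$$m>\frac{4(4-a^2)}{3(a+4)}\ge\frac43-\frac{8a}{15}.$$
Thus $m>\frac34$ and $m^2>\frac32(1-a)$, so again $\Phi'<0$.

Suppose $d_1,d_2<0$ at a time when $\Phi\le0$ or $h\le0$. Both inequalities then persist, because $K\le0<K_*$ wherever $h\le0$. So $F<F_*$, and $r$ cannot reach $N$ in finite time. A loop is also impossible: the coefficient of $d_1$ in (5) would tend to $N+1$, making the bounded function $d_1$ grow exponentially.

For $N\ge9/2$ this situation occurs from the start, since
$$N\Phi(0)=-m-N+\frac72+\frac{2N+9}{3N+6}<0.$$
On a loop it would occur if $d_1$ ever became negative. ∎

**Lemma 8.** *On a loop, with $E=2F-Bx^2$,*
$$aB<\tfrac43,\qquad g\le2,\qquad 0<E\le\frac{4z}{N+2}.$$
*If $N\ge3$, then $k\ge3-\frac54r$. If $N\le3$, then $k\le3-\min(\frac65,\frac3N)\,r$.*

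*Proof.* The weight $w=e^{at}x^2$ tends to zero at both ends, and
$$\frac d{dt}(wE)=wz\,[(2-aB)k-2].$$
The bracket must change sign, and $k$ decreases from 3 to 0. Hence $aB<4/3$ and $E>0$.

For $J=2r(1-\xi)-F$ we have
$$\frac d{dt}(wJ)=wz\left[(3-4\xi)(1-\tfrac k3)+k\xi(2aB-\tfrac43)\right].$$
If $aB\ge2/3$, the bracket is positive for $\xi<3/4$. For $\xi>3/4$ its quotient by $k\xi$ decreases. It therefore changes sign only once, and $J>0$.

If $aB<2/3$, the bracket is negative for $\xi\ge3/4$, so $J>0$ there. For $\xi<3/4$ use (5) with $g_*=2$, $K_*=3-4\xi$ and $h_*=(3-4\xi)(1-\xi)^{-a}$. Here $m<4/3$, and
$$N(3-4\xi)\Phi=4-a\,\frac{3-4\xi}{1-\xi}-m\,\frac{3-4\xi}{1-m\xi}$$
increases. If $d_1$ became positive, it would stay positive up to $\xi=3/4$, a contradiction.

Thus $g\le2$. Equivalently $F\le2q/(N+2)$, which gives the upper bound on $E$.

On a line $k=3-\ell r$ we have
$$\frac d{dt}(k+\ell r)=\ell F-(2-\ell)r(3-\ell r).$$
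For $N\le3$ and $\ell=\min(\frac65,\frac3N)$ this is nonpositive, because $g\le2$. For $N\ge3$ and $\ell=\frac54$, Lemma 7 bounds it below by $r(\frac14-\frac5{16}r+\frac5{36}r^2)>0$ on $r\le12/5$. Apply (CP). ∎

## 4. Estimate of the separatrix value

Fix a loop with $\nu=1$ and $B\ge0$. The components of an area element are
$$P=\delta x\wedge\delta z,\qquad S=\delta x\wedge\delta r,\qquad U=x\,\delta z\wedge\delta r.$$
They satisfy
$$\dot P=U-rP,\qquad \dot S=P-(N-1-r)S,\qquad \dot U=2x^2(S-BP)-(N-r)U.\tag{6}$$
The solution defining $A$ tends to $(1,\frac1{N-1},0)$ as $t\to-\infty$, with error $O(e^{2t})$.

Its exterior product with the vector field is bounded at $-\infty$ and evolves as $e^{-(N-1)t}$, so it vanishes. This reads
$$\dot zS=FP+(1-r)U.\tag{7}$$
As $t\to+\infty$, it follows that
$$P\to A,\qquad U\to NA,\qquad x^2S\to0,\qquad zS\to N(N-1)A.\tag{8}$$

### 4.1. Positivity

**Lemma 9.** *We have $S>0$ and $A>0$.*

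*Proof.* Put $M=U+Bx^2S$. Eliminating $P$ by (7) gives
$$\dot M=-\Big(N-r+\frac{Bx^2(r-1)}F\Big)M+\frac{x^2S}F\big[E+B(z+F+(1-r)E)\big].$$
By Lemma 8, $F\ge E/2$ and $B(r-\frac32)-1<BN/4$. So the square bracket exceeds $B(z-NE/4)\ge0$. Hence $M>0$ up to and including a first zero of $S$.

While $r\le1$, a first zero of $P$ would give $(1-r)\dot P=\dot zS>0$, which is impossible. So $P$ and $S$ stay positive there. For $r>1$, a first zero of $S$ would give $F\dot S=(r-1)M>0$, which is also impossible.

Finally, the coefficient of $M$ is integrable at $+\infty$. Therefore $NA=\lim M>0$. ∎

### 4.2. Upper bound for $N>3$

Put $Q=2zS-U$. From (6), (7) and Lemma 9,
$$\dot P\le M-rP,\qquad \dot M=Q+EP-(N-3+r)M,\qquad \dot Q=2qP-(N-r)Q.\tag{9}$$
All off-diagonal coefficients are nonnegative.

Set $s=\max(10-3N,0)$ and $\sigma=1.02+0.18s$. We claim that
$$\bar P=1+\frac r\sigma,\qquad \bar M=\frac F\sigma+r\bar P,\qquad \bar Q=2r+\frac{2(N+1)}{\sigma(N+2)}r^2$$
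is a supersolution of (9). The first equation holds exactly. The third inequality is equivalent to $(N+1)F\ge q$, that is, $g\ge1$.

The defect $\Delta$ in the second equation is given by
$$\sigma\Delta=(K-1)q+(4r-3)F+\frac{2r^2}{N+2}+(\sigma+r)\big(bq-F-r(5-N-r)\big).$$
Use (4) and $k\ge3-\frac54r$. With $f=F/r$ and $G=\frac qr\,b(\sigma+\frac r4)\ge0$, we get
$$\frac{\sigma\Delta}r\ge f\Big(\frac74r-1-\sigma\Big)+\sigma(N-5+r)+2N-\Big(7+\frac N4-\frac2{N+2}\Big)r+\frac94r^2+G.\tag{10}$$
Introduce
$$\begin{aligned}\Delta_0&=f(1.75r-2.02)+4.96-6.44r+2.25r^2,\\ \Delta_1&=f(1.75r-2.2)+5.6-7.175r+2.25r^2.\end{aligned}$$
Each quadratic in the following table has negative discriminant.

| | value of $f$ | lower bound |
|---|---|---|
| $\Delta_0$ | $0$ | $4.96-6.44r+2.25r^2$ |
| $\Delta_0$ | $2-0.6r$ | $0.92-1.728r+1.2r^2$ |
| $\Delta_1$ | $1-r/3$ | $3.4-4.7r+\frac53r^2$ |
| $\Delta_1$ | $2-0.6r$ | $1.2-2.355r+1.2r^2$ |

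*Case $3<N\le10/3$.* We first show that $G\ge s(2-r)$. Only $r\le2$ needs checking.

Lemma 7 gives $q/r\ge5-2r$. Lemma 6 gives $B\ge6s/(32-4s-s^2)$. Since $k\ge3-\frac54r$, it follows that
$$b\ge\frac{s(18-7.5r)}{32+s(14-s-7.5r)}\ge s\,\frac{12-5r}{30-4r}.$$
The bound on $G$ now follows from
$$(5-2r)(4+r)(12-5r)-4(2-r)(30-4r)=r(16-25r+10r^2)\ge0.$$

Next, $2/(N+2)\ge3/8$, and $\sigma(N-5)$ is concave in $s$. Thus the right side of (10) is at least $(1-s)\Delta_0+s\Delta_1$. This is positive by the table, because $\max(0,1-r/3)\le f\le2-0.6r$.

*Case $10/3<N<9/2$.* Put $n=N-10/3$. Since $2/(N+2)\ge\frac38-\frac9{128}n$ and $r<9/2$, the right side of (10) is at least $\Delta_0+1.5n$.

If $1.75r\ge2.02$, then $\Delta_0>0$ by the first row of the table. Otherwise $f\le2-0.6r+0.18nr$, and the second row gives $\Delta_0>-0.5n$.

The claim is proved, and (CP) yields $Q\le\bar Q$. By (8),
$$N(2N-3)A\le2N+\frac{2N^2(N+1)}{\sigma(N+2)}.$$
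The function $N(N+1)/(2N^2-8)$ is convex and decreasing. It equals $6/5$ at $N=3$ and $65/64$ at $N=10/3$. So it is smaller than $\sigma$ for $N>3$, which gives $A<2$.

### 4.3. Upper bound for $2<N\le3$

Put
$$T=U+2Bx^2S,\qquad L=(N-r)P+T+qS,\qquad V=(N-r)S.$$
Then $L(-\infty)=N$ and $L(+\infty)=N^2A$. Moreover
$$\dot L=\rho qS,\qquad \dot V=L-(N-1)V-T-2FS,\qquad \rho:=3K-(N-r)(1+2b).\tag{11}$$
Once $h<0$, the function $L$ decreases. It suffices to bound $L$ on the initial interval where $h\ge0$.

On this interval $D=2T-qS$ satisfies, by (7),
$$\dot D=-\Big(N-r+\frac{r-1}{2\varphi}\Big)D+qS\Big(3K-\frac{2K+r-3}{2\varphi}\Big).$$
The last bracket is nonnegative, since $0\le K\le k\le3-r$ and $\varphi\ge1/4$. By (CP), $D\ge0$. Together with $g\ge2-\xi$, this gives
$$\dot V\le L-\Big[N-1+\xi\Big(5+\frac N2-\frac52\xi\Big)\Big]V.\tag{12}$$

Put $\xi_*=(1+a)/2$ and $\eta=\xi/\xi_*$.

**Lemma 10.** *We have $\rho\le0$ for $\eta\ge1$. For $\eta\le1$,*
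$$\frac\rho{1-\xi}\le\frac{6N}{N+2}\cdot\frac{1-\eta}{1-\eta/2}.\tag{13}$$

*Proof.* Write
$$\rho=3(1-a-r)+\frac{3k+4r+2a-5}{1+Bk}.$$
The numerator is positive, so $\rho$ decreases with $B$. As a function of $k$, it is fractional linear and negative at $k=0$. We may therefore replace $B$ by $B_0$ and $k$ by its upper bound in Lemma 8.

If $a\ge1/2$, then $k=3(1-\xi)$ gives
$$\frac\rho{1-\xi}=\frac{3[4+a+a^2-2(4-a^2)\xi]}{4+a-2(2-a)\xi}.$$
Both assertions follow from
$$3(4+a+a^2)\le6N,\qquad (1+a)(4-a^2)\ge4+a+a^2,\qquad 2(2-a)(1+a)\le4+a.$$

If $a\le1/2$, then $k=3-\frac65r$ gives
$$\rho=3(1-a-r)+\frac{3a}{N+2}\cdot\frac{2N+\frac25r}{1-\theta\xi},\qquad \theta=\frac{4(4-a^2)}{5(4+a)}\le\frac1{1+a}.$$
The right side of (13), multiplied by $1-\xi$, equals
$$3(1-a-r)+\frac{3a}{N+2}\Big(1-a+r+\frac{2N}{1-\eta/2}\Big).$$
This proves (13). Finally, the expression for $\rho$ is convex in $r$ and nonpositive at $\eta=1$. It is also nonpositive at $r=N$, because $B_0(1+2a)\ge1$. ∎

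For $\eta\le1$, Lemma 7 gives $q/F\le\frac{N+2}2\cdot\frac{1-\eta/5}{1-\eta/2}$. Consequently
$$\dot L\le3N\,\psi(\eta)\,\dot\xi\,\frac V{1+\xi},\tag{14}$$
where $\psi=0$ for $\eta\ge1$, while for $\eta\le1$
$$\psi=\frac{(1-\eta^2)(1-\eta/5)}{(1-\eta/2)^2}=1+\frac45\eta-\frac95\sum_{j\ge2}(j-1)\Big(\frac\eta2\Big)^j.$$
Let $I(\eta)=\int_0^\eta\psi$. Then $I(1)=\frac45(9\ln2-5)<1$.

We check that
$$\bar V=\frac N{N-1}(1+\xi),\qquad \bar L=N+\frac32N^2I(\eta)$$
is a supersolution of (12), (14). The second relation holds with equality. Since $\dot\xi\ge\xi(1-\xi)(2-\xi)$, the first reduces to
$$3N\xi_*I(\eta)\le\xi\Big(\frac32N+6+\xi_*\xi-\frac32\xi^2\Big).\tag{15}$$
The right side increases in $\xi$, so we may assume $\eta\le1$.

Put $v=\eta-\frac32\eta^2\le\frac16$. The series for $\psi$ and the tangent bound $\eta^3+0.6\eta^4\ge2.7\eta-1.42$ give
$$9I(\eta)/\eta\le9+3.6\eta-1.35\eta^2-\eta^3-0.6\eta^4\le\tfrac{21}2+v.$$
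Now (15) follows from
$$\frac32N+6+\xi_*^2v-\frac N3\Big(\frac{21}2+v\Big)=(3-N)\Big(2-\frac{3N-1}{12}v\Big)\ge0.$$
By (CP), $N^2A<N+\frac32N^2$. Hence $A<2$.

### 4.4. Proof of Theorem 3

At $\nu=1$, Lemma 6 gives a crossing value $N_1$ close to 2, and Lemma 7 shows that $N=9/2$ is trapped. Both properties persist for $\nu$ close to 1.

Let $N(\nu)$ be the first non-crossing value above $N_1$; it is a loop. Choose $\nu_j\uparrow1$ with $N(\nu_j)\to N_0$. By Lemma 5, $(N_0,1)$ is a loop, and we have shown that $0<A<2$ there. At $\nu=1$, every $N\in[N_1,N_0]$ is crossing or a loop.

Near a loop, the splitting function $\mu$ is analytic and vanishes at loops. It is negative at crossing parameters, since such a separatrix reaches $\{x=0,\ \dot x<0\}$ while still near $O$.

Crossing values accumulate at $N_0$ from the left. Otherwise there would be a maximal interval of loops ending at $N_0$. Near its left endpoint the splitting function would vanish identically, although crossing values accumulate there.

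Take a crossing value $N'<N_0$ close to $N_0$. For large $j$, on the segment $[N',N(\nu_j)]\times\{\nu_j\}$, the function $\mu$ runs from a number close to $\mu(N',1)<0$ to zero. It therefore takes the value $-(A/A')^{1/(1-\nu_j)}$. Apply Theorem 2. ∎

## 5. The limit of large damping

Fix $B\in(-1/3,0)$ and put $\nu=\nu_0(1+\varepsilon)$, with $0<\varepsilon\le N^{-1/2}$. Replace $x$ by $\sqrt{-2B}\,x$ and set $y=x-\dot x=rx$. The system becomes
$$\dot x=x-y,\qquad \dot y=-(N-1)y+qx,\qquad \dot q=-\nu q+\varepsilon x^2+xy.\tag{16}$$
Here $z=q+x^2/2$ and $\dot z=-\nu q+(1+\varepsilon)x^2$.

Constants $c,C,c_0>0$ depend only on $B$. We first fix a sufficiently small $\delta>0$, and then let $N\to\infty$. The symbols $o$ and $O$ may depend on $\delta$, but are uniform in $\varepsilon$.

### 5.1. The separatrix

Choose the time origin on $\Gamma_+$ where $r=1$. Call $\varepsilon$ *admissible* if $\Gamma_+$ is crossing or a loop, and $r\le N$ for $t\le\delta$. Define $m>0$ and $\Lambda_1$ by
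$$m(m+N-1-\nu)=x^2,\qquad \Lambda_1=\int_{-\infty}^0m\,dt.$$

**Lemma 11.** *For large $N$ there is an interval $[\varepsilon_-,\varepsilon_+]$ of admissible values, with $r(\delta)=N$ at $\varepsilon_-$ and a loop at $\varepsilon_+$. For admissible $\varepsilon$:*

1. *$cN\le x(0)\le N$, and $z=(\frac14+o(1))N^2e^{-\nu t}$ on $[0,\delta]$. The time $t_1$ at which $r=N/2$ is $o(1)$.*
2. *$\dot x\ge x/2$ for $t\le-1$, and $\int_{-\infty}^0(x+q)\,dt=O(N\ln N)$.*
3. *$\Lambda_1\le(\frac14-c_0)N$.*

*Proof.* On a crossing separatrix or a loop, $N^2/4\le q(t_1)\le z(t_1)\le Cx(0)^2$. Thus $x(0)\ge cN$.

On the other hand, $\dot x\le x$ gives $q\ge\varepsilon x^2/3$, and then
$$\varepsilon x^2\le3(N+2)r\qquad(t\le0).\tag{17}$$
It follows that $\varepsilon=N^{-1/2}$ is not crossing.

Now assume only that $x(0)\ge cN$, and put $z_*=z(0)/3$. Then $z\ge z_*$ on $[0,1]$. While $q\le z_*/2$ we have $x^2\ge z_*$, so $\dot q\ge z_*r-q>0$ and
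$$\frac d{dt}\Big(q+\frac{z_*r}{2N}\Big)\ge cN\Big(q+\frac{z_*r}{2N}\Big).$$
Within time $O(\ln N/N)$, either $r$ reaches $N$ or $q$ reaches $z_*/2$. In the latter case $q$ stays above $z_*/2$.

If $z_*\ge N^2$, then $F$ stays positive and $r$ reaches $N$ in time $O(\ln N/N)$. This happens for small $\varepsilon$, because $\Gamma_+$ converges to the invariant $x$-axis as $\varepsilon\to0$.

Let $\varepsilon_+$ be the first non-crossing value. By Lemma 5 it is a loop, and the crossing time tends to infinity as $\varepsilon\uparrow\varepsilon_+$. Let $\varepsilon_-<\varepsilon_+$ be the last value with crossing time $\delta$.

For admissible $\varepsilon$ we have $z_*\le N^2$. The inequality $\dot r\ge z_*/2-Nr$ gives $r\ge cN$ after time $O(\ln N/N)$, and from then on $x$ decays at rate $cN$. While $r\le N$, therefore,
$$z=z(0)e^{-\nu t}+O(N\ln N),$$
and $q=z+O(1)$ for $t\ge C\ln N/N$.

If $z(0)/N^2$ exceeded $1/4$ by a fixed amount, then $\dot r$ would be of order $N^2$ on a subinterval of $[0,\delta]$ of fixed length. This is impossible. Combined with $q(t_1)\ge N^2/4$, it proves assertion 1.

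For $t\le0$, (17) and $x\le N$ show that the inequality $q\le2Nr$ is preserved. On $[-1,0]$ we have $x\ge cN$. If $r(-1)\ge1/2$, then $\dot q\ge cN^2$ throughout this interval, contradicting $q\le2N$. Thus $\dot x\ge x/2$ for $t\le-1$. Also $q\le Cx^2$ for $t\le0$, because $\dot q>0$. Assertion 2 follows.

Finally,
$$(N-1-\nu)\Lambda_1=\int_{-\infty}^0(x^2-m^2)\,dt,\qquad \int_{-\infty}^0x^2\,dt\le z(0)+\int_{-\infty}^0q\,dt.$$
Since $m\ge cN$ on $[-1,0]$, assertion 3 follows. ∎

### 5.2. The Poincaré map

The local stable manifold is a graph $x-y/N=H(y,q)$. The nonlinear terms of (16) and the distance of the spectrum from the imaginary axis are controlled uniformly in $N$. The Lyapunov–Perron construction therefore makes $H$ analytic and bounded on a fixed complex neighbourhood of zero. By symmetry $H$ is odd in $y$, and $H=O(|y|(|y|+|q|))$.

Put $u=x-y/N-H(y,q)$ and
$$q_0=N^{-3},\qquad u_0=e^{-\sqrt\delta N},\qquad u_1^\nu=e^{-(1/4-c_0/2)N}.$$
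We use the sections
$$\Sigma=\{u=u_0\},\qquad \Pi=\{q=q_0,\ |u|\le u_1,\ |y|\le N^{-5}\}.$$
Let $\mu$ be the $u$-coordinate of $\Gamma_+$ when it returns to $q=q_0$.

**Lemma 12.** *For admissible $\varepsilon$, orbits from $\Pi\cap\{u>0\}$ return to $q=q_0$, with $\bar u(+0,y)=\mu$ and*
$$\bar u_u=(1+o(1))\,\nu\mathcal Au^{\nu-1},\qquad |\bar y_u|\le CN\bar u_u,\qquad |\bar u_y|+|\bar y_y|\le e^{-cN},\qquad |\bar y|\le e^{-\delta N/4}.$$
*Here $\mathcal A>0$ is continuous in $\varepsilon$, and there is a number $\Lambda_2$ such that*
$$|\ln\mathcal A-\Lambda_1+\Lambda_2|\le C\sqrt\delta N,\qquad \nu\Lambda_2\ge(\tfrac14-C\delta)N.\tag{18}$$
*At $\varepsilon_+$ we have $\mu=0$. At $\varepsilon_-$ we have $\mu\le-e^{-\Lambda_2-2\delta N}$.*

*Proof. Step 1: from $\Pi$ to $\Sigma$.* Near $O$ we have $\dot u=u(1+O(|u|+|\zeta|))$, where $\zeta=(y,q)$, with uniform bounds on the derivatives of the last factor. Use $s=\ln(u/u_0)\in[-l,0]$ as time. The resulting planar system $\zeta'=\mathcal F(\zeta,u)$ satisfies
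$$|\zeta|\le2q_0e^{-\nu(s+l)/2}+Cu^2,\qquad D_\zeta\mathcal F=\operatorname{diag}(1-N,-\nu)+O(|u|+N|\zeta|).$$
The last error has integral $O(N^{-2})$. Also $l\ge cN$, so $e^{-\nu l/2}\le u_0^2$, and $\zeta=O(u_0^2)$ on $\Sigma$.

The derivative of the exit point with respect to $l$ is the transported initial vector $\mathcal F=-\nu q_0(o(1),1+o(1))$. Its slope $\delta y/\delta q$ is damped at rate at least $N/2$, with forcing $O(|u|+N|\zeta|)$. Hence the exit point satisfies
$$\partial_u\zeta=(1+o(1))\,\nu q_0u_0^{-\nu}u^{\nu-1}\,\big(O(Nu_0),1\big),\qquad \partial_y\zeta=O(1).\tag{19}$$
In particular, it is within $C(u_1/u_0)^\nu$ of $\Gamma_+$. We synchronize each orbit with $\Gamma_+$ on $\Sigma$. This happens at a time $t_\Sigma\ge-C\sqrt\delta N$.

*Step 2: upper bounds until $t=\delta$.* For $t\le0$, use the coordinates $(\sqrt N(\delta x-\delta y/N),\delta y,\delta q)$. The Jacobian matrix along $\Gamma_+$ is
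$$\begin{pmatrix}1&0&0\\0&1-N&x\\0&x&-\nu\end{pmatrix}+O\Big(\frac{x+q}{\sqrt N}\Big).$$
The two largest eigenvalues of the symmetric matrix are $1$ and $m-\nu$. The error has integral $o(N)$, by Lemma 11.

For $0\le t\le\delta$, the Jacobian is $O(N)$ in the coordinates $(N\delta x,\delta y,\delta q)$. Vectors therefore grow by at most $e^{\Lambda_1+C\sqrt\delta N}$. Since the vector field is quadratic, all orbits from Step 1 stay within $e^{-c_0N/4}$ of $\Gamma_+$ until $t=\delta$.

Write area elements as
$$(\delta x\wedge\delta q,\ \delta x\wedge\delta y,\ \delta y\wedge\delta q)=e^{(1-\nu)(t-t_\Sigma)}(P,Y,Z).$$
With $N'=N-1-\nu$,
$$\dot P=xY-Z,\qquad \dot Y=xP-N'Y,\qquad \dot Z=qP-(2\varepsilon x+y)Y-NZ.\tag{20}$$
Along all these orbits, the propagator of (20) over $[t',t'']\subset[t_\Sigma,\delta]$ has norm at most
$$\exp\Big(\int_{[t',t'']\cap(-\infty,0]}m\,dt+CN\max(t'',0)+o(N)\Big).\tag{21}$$

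*Step 3: a positive solution along $\Gamma_+$.* Put $T=rP-Z$. Then
$$\dot P=-rP+T+xY,\qquad \dot Y=xP-N'Y,\qquad \dot T=2(\varepsilon+r)xY-(N-r)T.$$
Take $(P,Y,T)=(1,0,0)$ at $t_\Sigma$. This solution is positive until $t=\delta$.

The ratio $v=Y/P$ satisfies $\dot v\le x-(N'-r)v$. So $v\le2$ for $t\le0$, and $v=O(N)$ until $t=\delta$.

For $t\le0$, the function $m/x\le1$ increases, which gives
$$\frac d{dt}\Big(P+\frac mxY\Big)\ge(m-r)\Big(P+\frac mxY\Big).$$
Also $r\le q/(N-1)$ there. Together with (21), these estimates show that
$$P(0)=e^{\Lambda_1+o(N)},\qquad |\ln P(\delta)-\Lambda_1|\le C\delta N.\tag{22}$$

Choose $\kappa>0$, depending on $\delta$, such that $q\le(\frac14-4\kappa^2)N^2$ on $[\delta/2,\delta]$. We claim that $R=Z/P$ satisfies
$$0\le R(\delta)\le(\tfrac12-\kappa)N.\tag{23}$$

Since $x\ge cN$ on $[0,1/N]$, we have $T(1/N)\ge cP(0)$. By some time $t_2=o(1)$, $t_2>t_1$, the function $x$ has fallen below $N^{-2}$. From $\dot T\ge-NT$ and (21), the ratio $\tau=T/P=r-R$ satisfies $\tau(t_2)\ge e^{-o(N)}$. Afterwards
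$$\dot\tau\ge\tau(2r-N-1-\tau)=\tau(r+R-N-1).$$
Since $r\ge N/2$, we get $\tau(\delta/2)\ge e^{-o(N)}$.

On $[\delta/2,\delta]$, the inequality $F>0$ forces $r\ge(\frac12+2\kappa)N$. If $R>(\frac12-\kappa)N$ throughout $[\delta/2,3\delta/4]$, then $\tau$ would grow beyond $N$. This is impossible, since $\tau=r-R$. So $R\le(\frac12-\kappa)N$ at some point of that interval.

By (20),
$$\dot R=q-R(N-R)-(2\varepsilon x+y+xR)v,\qquad \dot v=x-(N'-R+xv)v.\tag{24}$$
The terms containing $x$ and $y$ are now exponentially small. The first equation preserves the upper bound on $R$ and makes $R$ nonnegative in time $O(1/N)$. This proves (23).

By (19), the area spanned by the vector field and $\partial_u\zeta$ on $\Sigma$ is a positive multiple of $(1,0,0)+O(N^Cu_0)$. Apply Duhamel's formula, using (21) and (22). At $t=\delta$, the corresponding normalized solution differs from the positive solution by at most
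$$(N^Cu_0+e^{-c_0N/4})\,e^{C\delta N}P(\delta)\le e^{-\sqrt\delta N/2}P(\delta).\tag{25}$$

*Step 4: the return to $q=q_0$.* At $t=\delta$, all our orbits have $|x|+|y|\le e^{-\delta N/3}$. Equations (16) give
$$\frac d{dt}\big[e^{-2t}(y^2+qx^2)\big]=e^{-2t}(\dot qx^2-2Ny^2).$$
A continuation argument shows that, until $q=q_0$,
$$|x|+|y|\le e^{-\delta N/4},\qquad \dot q=-\nu q+O(e^{-\delta N/4})<0.$$
This takes time $O(\ln N)$. The functions $q(t)$ and the return times of different orbits differ by exponentially small amounts. Denote the return time of $\Gamma_+$ by $t_*$.

In (24), the interval $-1\le R\le(\frac12-\kappa)N+1$ is invariant, and $v$ remains $O(N)$. Up to exponentially small terms, solutions $R$ in this interval approach one another at rate at least $\kappa N$.

Put $\Lambda_2=\int_\delta^{t_*}R\,dt$ for the positive solution. Integrating (24) gives $N\Lambda_2\ge q(\delta)/\nu-O(N)$, which is the second inequality in (18).

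We have $\dot P/P=-R+xv$. So $P$ is multiplied by $e^{-\Lambda_2+O(1)}$ for every solution starting in this interval with $v=O(N)$. For the solutions in (25), the factor is $(1+o(1))e^{-\Lambda_2}$. By linearity, the full propagator of (20) over this stage has norm at most $N^Ce^{-\Lambda_2+O(1)}$.

On $q=q_0$, the area spanned by the vector field and a vector tangent to the section has $x\wedge q$ component $-\dot q\,\delta x$. Moreover
$$\delta y=R\,\delta x,\qquad \delta u=(1-R/N+o(1))\,\delta x.$$
Combining this with (19), (22) and (25) gives the assertions about $\bar u_u$ and $\bar y_u$, with
$$\nu\mathcal A=\big(1-R(t_*)/N\big)\,u_0^{1-\nu}e^{(1-\nu)(t_*-t_\Sigma)}P(t_*).$$
This also proves the first inequality in (18). The $y$-derivatives are at most $e^{\Lambda_1-\Lambda_2+C\sqrt\delta N}\le e^{-cN}$.

*Step 5: the endpoints.* Clearly $\mu=0$ at $\varepsilon_+$. At $\varepsilon_-$ we have $r(\delta)=N$ and $x(\delta)\ge e^{-\delta N}$.

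Since $q\ge cN^2$, the ratio $r$ passes through infinity and reaches $0$ in time $O(1/N)$. During this time $x$ changes sign, and $|x|+|y|/N$ changes by a bounded factor.

Afterwards $r$ lies in the invariant interval of Step 4, so $\int|r-R|\,dt=O(1)$. Thus $x(t_*)\le-e^{-\Lambda_2-\delta N-O(1)}$. Finally, $\mu=(1-r/N+o(1))x\le x/3$ at $t_*$. ∎

### 5.3. Proof of Theorem 4

By Lemma 11 and (18),
$$\Lambda_1-\nu\Lambda_2\le-(c_0-C\delta)N.$$
Therefore $\mathcal A|\mu|^{\nu-1}<1$ at $\varepsilon_-$. Since $\mu(\varepsilon_-)<0=\mu(\varepsilon_+)$, there is an admissible $\varepsilon$ with
$$\mu<0,\qquad \mathcal A|\mu|^{\nu-1}=\nu^{-\nu}.$$
For this value, (18) gives $|\mu|^\nu\le e^{-N/4+C\sqrt\delta N}$. In particular $|\mu|=o(u_1)$.

Put $u=\nu|\mu|s$. For bounded $s>0$, Lemma 12 becomes
$$\bar s=\frac{s^\nu-1}\nu+o(1),\qquad \bar s_s=(1+o(1))s^{\nu-1}.$$
The map for $s<0$ is obtained by symmetry.

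Since $\nu_0^{-\nu_0}\le e^{1/e}<3/2$, we can choose $s_1>1/\nu_0$ with $s_1^{\nu_0}<3/2$. For large $N$, the two halves of the rectangle $|s|\le s_1$, $|y|\le N^{-5}$ are mapped strictly inside it.

To obtain expansion, replace $s$ by
$$\hat s=\int_0^se^{-(1-\nu)|s'|}\,ds'.$$
For $s>0$ the derivative of the map in this coordinate is
$$(1+o(1))\exp\big[(1-\nu)\chi(s)\big],\qquad \chi(s)=s-\ln s-\frac{|s^\nu-1|}\nu.$$

- For $s\le1$, the inequality $(1-s^\nu)/\nu\le-\ln s$ gives $\chi\ge\max(s,-\ln s-1/\nu)$.
- For $1\le s\le s_1$, we have $(s^\nu-1)/\nu\le\frac32\ln s$. Hence $\chi\ge s-\frac52\ln s\ge(1-\frac5{2e})s$.

So the derivative is at least $1+c$ throughout the rectangle.

In the coordinates $(\hat s,y)$, the quantity $\|\bar y_y\|$ is exponentially small. The product on the left of the last inequality in (2) is
$$O(N|\mu|)\cdot O(e^{-cN}/|\mu|)=o(1).$$
Thus (2) holds. The eigenvalues $1,-\nu,1-N$ satisfy the requirements of Section 1.1, and the system has a Lorenz attractor. As $N\to\infty$, we have $\lambda\to\infty$ and $\nu\to\nu_0$. ∎

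Theorems 3 and 4, together with the persistence of the attractor, complete the proof of Theorem 1.

## References

1. V. S. Afraimovich, V. V. Bykov, L. P. Shilnikov, On attracting structurally unstable limit sets of Lorenz attractor type, *Trudy Moskov. Mat. Obshch.* 44 (1982), 150–212.
2. M. J. Capiński, D. Turaev, P. Zgliczyński, Computer assisted proof of the existence of the Lorenz attractor in the Shimizu–Morioka system, *Nonlinearity* 31 (2018), 5410.
3. S. P. Hastings, W. C. Troy, A shooting approach to the Lorenz equations, *Bull. Amer. Math. Soc.* 27 (1992), 298–303.
4. E. Karatetskaia, A. Kazakov, K. Safonov, D. Turaev, Analytic proof of the emergence of new type of Lorenz-like attractors from the triple instability in systems with $\mathbb Z_4$-symmetry, arXiv:2408.06066.
5. A. Kazakov, V. Koryakin, K. Safonov, A. Shilnikov, Cascades of Lorenz attractors in the Shimizu–Morioka model, arXiv:2512.14919.
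6. G. A. Leonov, R. N. Mokaev, N. V. Kuznetsov, T. N. Mokaev, Homoclinic bifurcations of the merging strange attractors in the Lorenz-like system, arXiv:1802.07694.
7. I. I. Ovsyannikov, D. V. Turaev, Analytic proof of the existence of the Lorenz attractor in the extended Lorenz model, *Nonlinearity* 30 (2017), 115–137; arXiv:1508.07565.
8. C. Robinson, Homoclinic bifurcation to a transitive attractor of Lorenz type, *Nonlinearity* 2 (1989), 495–518.
9. M. Rychlik, Lorenz attractors through Šil'nikov-type bifurcation. Part I, *Ergodic Theory Dynam. Systems* 10 (1990), 793–821.
10. L. P. Shilnikov, The bifurcation theory and quasi-hyperbolic attractors, *Uspekhi Mat. Nauk* 36 (1981), 240–241.
11. A. L. Shilnikov, L. P. Shilnikov, D. V. Turaev, Normal forms and Lorenz attractors, *Int. J. Bifurcation Chaos* 3 (1993), 1123–1139.
12. G. Tigan, D. Turaev, Analytical search for homoclinic bifurcations in the Shimizu–Morioka model, *Physica D* 240 (2011), 985–989.
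13. W. Tucker, The Lorenz attractor exists, *C. R. Acad. Sci. Paris Sér. I* 328 (1999), 1197–1202.
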